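\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\m}{\mathrm m}
\newcommand{\vol}{{\rm vol}}
\newcommand{\volbp}{{\rm vol}^{\lozenge}}
\newcommand{\voct}{{v_{\rm oct}}}
\newcommand{\vtet}{{v_{\rm tet}}}
\newcommand{\df}{{\rm def}}
\newcommand{\col}{{\rm col}}
\newcommand{\toF}{\overset{F}{\longrightarrow}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title[Sharp bounds for determinant density]{Sharp bounds for determinant density\\ and biperiodic alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

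\begin{document}

\begin{abstract}
Champanerkar and Kofman showed that the determinant densities of alternating links approaching a biperiodic link $\L$ converge to a Mahler measure. We replace this limit by an estimate for every alternating diagram, with an error linear in the number of crossings where the diagram differs from $\L$. We also give a sharp lower bound for the Mahler measure by volumes of ideal tetrahedra, which proves the Toroidal Vol-Det Conjecture for all semi-regular links. The lower bound comes from a new inequality for dimers on planar graphs, which also bounds the $N$-th Kashaev invariant of any alternating link $K$ by $\det(K)^{N-1}$.
\end{abstract}

\maketitle

\section{Introduction}

For a connected alternating diagram $K$ with $c(K)$ crossings, the determinant $\det(K)=|\Delta_K(-1)|$ counts the spanning trees of a checkerboard graph. It also appears to control hyperbolic volume. The \emph{Vol-Det Conjecture} of Champanerkar, Kofman and Purcell \cite{ckp:gmax} asserts that
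$$\vol(K)<2\pi\log\det(K)$$
for every hyperbolic alternating link. The constant $2\pi$ is forced by links that approach an infinite weave.

Let $\L$ be a biperiodic alternating link with toroidal quotient $L$, and let $p(z,w)$ be the characteristic polynomial of its dimer model. Write $K_n\toF\L$ for F{\o}lner convergence almost everywhere, recalled in Section~\ref{sec:def}. Champanerkar and Kofman expressed the limiting determinant density by the Mahler measure $\m(p)$:

\begin{theorem}\cite{ck}\label{thm:ck}
If $K_n\toF\L$, then $\displaystyle\lim_{n\to\infty}\frac{\log\det(K_n)}{c(K_n)}=\frac{\m(p)}{c(L)}$.
\end{theorem}

Silver and Williams \cite{sw} found a similar limit, and the work of Lyons \cite{lyons} gives convergence under much weaker hypotheses. These limit theorems have no error term. On the square lattice more is known, including asymptotic expansions for polygonal regions \cite{kenyon:det} and bounds with boundary terms \cite{tapp}.

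Later work has centered on the size of the limit. The \emph{Toroidal Vol-Det Conjecture} \cite[Conjecture~6.6]{ckp:bal} asks whether $\vol(L)\le2\pi\,\m(p)$, where $\vol(L)$ is the volume of $(T^2\times I)-L$. Champanerkar, Kofman and Lal\'in \cite{ckl} proposed the lower bound $\volbp(L)\le2\pi\,\m(p)$ by regular ideal bipyramids, and proved it for six links. Gan \cite{gan} added four more. In \cite{ck:bounds}, three graph operations were used to generate infinite families from known cases, and a counterexample to the bipyramid bound was found.

In this paper, we strengthen Theorem~\ref{thm:ck} in both respects, for every $\L$. First, we estimate the determinant density of each individual diagram, with an error of optimal order. Second, we bound $\m(p)$ below by a sum of Lobachevsky functions, one for each corner of $L$. Unlike the bipyramid bound, this one always holds, and it is an equality for the square weave and the triaxial link. See Theorem~\ref{thm:main}.

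The lower bound settles the conjectures of \cite{ckp:bal,ckl} for all semi-regular links, together with the cases of equality. It proves the Toroidal Vol-Det Conjecture whenever the bipyramid triangulation is geometric. Its finite version shows that the Volume Conjecture implies $\vol(K)\le2\pi\log\det(K)$. We do not prove either Vol-Det Conjecture in general.

The main idea for the lower bound is to superimpose $N$ dimer coverings and attach a complex phase to each superposition. On a planar graph, the phases can be chosen so that their sum is an explicit product of sines. The triangle inequality then bounds the number of superpositions from below, and the Lobachevsky function appears as $N\to\infty$. The error estimate combines a parity argument in the plane with an entropy inequality.

Section~\ref{sec:def} contains the definitions, the main theorem and its corollaries. Section~\ref{sec:dimer} proves the dimer inequality and applies it to finite links. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:proof} proves the main theorem.

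\section{Definitions and main result}\label{sec:def}

Throughout, $\L$ is invariant under a lattice $\Lambda\cong\Z^2$. As in \cite{ckp:bal}, the diagram of $L=\L/\Lambda$ is alternating, its faces are disks, and four distinct faces of $\L$ meet at each crossing. Finite diagrams are connected and have at least one crossing.

We write $G(K)$ for the projection graph and $G_K$ for the Tait graph, whose vertices are the shaded faces and whose edges are the crossings. The \emph{overlaid graph} $G^b_K$ has a black vertex for each face, a white vertex for each crossing, and an edge for each \emph{corner} of a face. The same notation applies to $\L$ and $L$. For finite $K$, we delete from $G_K^b$ the black vertices of two adjacent faces. If $\tau$ counts spanning trees and $Z$ counts dimer coverings, then
\begin{equation}\label{eq:temp}
\det(K)=\tau(G_K)=Z(G_K^b)
\end{equation}
for alternating $K$; see \cite{ck,kpw}. The polynomial $p(z,w)$ is the determinant of the Kasteleyn matrix of $G_L^b$, as in \cite{ck,kos}, and $\m(p)$ is the mean of $\log|p|$ over $|z|=|w|=1$.

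\subsection{Defect of a link diagram}

\begin{define}
A \emph{chart} from a shaded diagram $K$ to $\L$ is an injection $\varphi$ from a set $Y$ of crossings of $K$ to the crossings of $\L$. It comes with bijections from the half-edges at $x$ to those at $\varphi(x)$, preserving cyclic order and shading. A crossing $x\in Y$ is \emph{regular} if every edge of $G(K)$ at $x$ has both ends in $Y$, and its two halves map to the halves of an edge of $G(\L)$. The \emph{defect} $\df(K)$ is the least number of crossings of $K$ that are not regular, over all charts, shadings and orientations of the sphere.
\end{define}

In \cite{ck}, $K_n\toF\L$ means that $G(K_n)$ and $G(\L)$ share an induced plane subgraph $G_n$ with
$$|\partial G_n|/|G_n|\to0\qquad\text{and}\qquad|G_n|/c(K_n)\to1.$$
Here $|\cdot|$ counts vertices, and $\partial G_n$ consists of the vertices with a neighbor in $G(\L)$ outside $G_n$. The $G_n$ must also be connected, nested, exhaustive, and contained in $n\times n$ blocks of fundamental domains. In this situation
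\begin{equation}\label{eq:folner}
\df(K_n)\le c(K_n)-|G_n|+|\partial G_n|=o(c(K_n)).
\end{equation}

\subsection{Lobachevsky function}
For $0\le t\le1$, let
$$\ell(t)=-\int_0^t\log(2\sin\pi s)\,ds,$$
so that $\pi\ell(t)$ is the Lobachevsky function at $\pi t$. We use the standard identities
\begin{equation}\label{eq:lob}
\ell(1-t)=-\ell(t),\qquad \ell(2t)=2\ell(t)-2\ell(\tfrac12-t)\quad(t\le\tfrac12).
\end{equation}
Among ideal tetrahedra with a dihedral angle $2\pi t$, the isosceles one has the largest volume, namely $2\pi\ell(t)$. The regular ideal bipyramid over an $n$--gon has volume $2\pi n\,\ell(1/n)$, and $\volbp(L)$ is the sum of these volumes over the faces of $L$.

\begin{define}
A \emph{fractional matching} on a finite bipartite graph is a system of edge weights $\mu_e\ge0$ whose sum at each vertex is $1$. We set $S(\mu)=\sum_e\ell(\mu_e)$.
\end{define}

Following \cite{ckp:bal}, $\L$ is \emph{semi-regular} if collapsing its bigons gives the graph of an edge-to-edge Euclidean tiling by regular polygons. There are infinitely many such links, and they satisfy $\vol(L)=\volbp(L)$ \cite[Theorem~3.5]{ckp:bal}.

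\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $\L$ be any biperiodic alternating link, with quotient $L$ and characteristic polynomial $p$.
\begin{enumerate}
\item[($i$)] There is a constant $C$, depending only on $\L$, such that every connected alternating diagram $K$ satisfies
$$\left|\frac{\log\det(K)}{c(K)}-\frac{\m(p)}{c(L)}\right|\le C\,\frac{\df(K)}{c(K)}.$$
\item[($ii$)] Every fractional matching $\mu$ on $G_L^b$ satisfies $S(\mu)\le\m(p)$.
\item[($iii$)] If $\L$ is semi-regular, then $\vol(L)=\volbp(L)\le2\pi\,\m(p)$. Equality holds exactly for the square weave and the triaxial link.
\end{enumerate}
\end{theorem}

By \eqref{eq:folner}, part ($i$) contains Theorem~\ref{thm:ck}, which we use only to identify a constant in the proof. The part of $K$ that agrees with $\L$ may have any number of components and holes. Section~\ref{sec:sharp} shows that the order of the error is optimal for every $\L$. Part ($iii$) answers, for semi-regular links, a question about equality raised in \cite[Section~2]{ck:bounds}.

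\begin{corollary}
Let $\L$ be any semi-regular link other than the square weave and the triaxial link. If $K_n$ are hyperbolic alternating links with $K_n\toF\L$, then all but finitely many $K_n$ satisfy the Vol-Det Conjecture.
\end{corollary}
\begin{proof}
By \cite[Theorem~3]{ckl}, this follows from $\volbp(L)<2\pi\,\m(p)$.
\end{proof}

Now let $L$ be hyperbolic, and let $\T$ be its stellated bipyramid triangulation \cite[Lemmas~2.5 and~2.6]{ckp:bal}. It has one tetrahedron for each corner of each face that is not a bigon. One edge of this tetrahedron is the stellating edge of the face. The opposite edge is the crossing arc at the corner, and the crossing arcs of a twist region are all identified. An \emph{angle structure} assigns to each tetrahedron the dihedral angles of a possibly flat ideal tetrahedron, with total $2\pi$ around each edge. We call $\T$ \emph{geometric} if the complete hyperbolic structure arises from such angles.

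\begin{corollary}\label{cor:angles}
Every angle structure on $\T$ has volume at most $2\pi\,\m(p)$. Hence $L$ satisfies the Toroidal Vol-Det Conjecture whenever $\T$ is geometric.
\end{corollary}
\begin{proof}
Let $2\pi\mu_e$ be the angle of the tetrahedron at the corner $e$ along its stellating edge, and hence along its crossing arc. The $\mu_e$ sum to $1$ over each face that is not a bigon, and over each twist region.

Consider a twist region with consecutive crossings $x_1,\dots,x_k$, and let $\sigma_j$ be the sum of the $\mu_e$ at $x_1,\dots,x_j$. Give the bigon between $x_j$ and $x_{j+1}$ the weight $1-\sigma_j$ at $x_j$ and $\sigma_j$ at $x_{j+1}$. This extends $\mu$ to a fractional matching. Bigons contribute nothing to $S(\mu)$ by \eqref{eq:lob}, so the volume is at most $2\pi S(\mu)\le2\pi\,\m(p)$.
\end{proof}

\section{Planar dimer model}\label{sec:dimer}

For edge weights $\nu_e>0$, let $Z(G,\nu)=\sum_M\prod_{e\in M}\nu_e$, summed over the dimer coverings $M$ of $G$.

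\begin{theorem}\label{thm:dimer}
If $G$ is a finite planar bipartite graph and $\mu$ is a fractional matching on $G$, then
$$\log Z(G,\nu)\ \ge\ S(\mu)+\sum_e\mu_e\log\nu_e.$$
\end{theorem}

For arbitrary bipartite graphs, the inequality of Schrijver and Gurvits \cite{schrijver,gurvits} has this form, with $-t\log t+(1-t)\log(1-t)$ in place of $\ell(t)$. On cubic graphs with $2n$ vertices it gives $(4/3)^n$ dimer coverings, and that base is optimal. For planar graphs, Theorem~\ref{thm:dimer} raises the base to $e^{3\ell(1/3)}=1.381\ldots$, the value for the hexagonal lattice. Kenyon \cite{kenyon:crit} found the expression $S(\mu)$ as the exact entropy of isoradial dimer models. As far as we know, it has not been shown before to be a general lower bound.

The tools in the proof are known. Powers of $Z$ are expanded in multiwebs in \cite{dks}, with a quantum version in \cite{dkopt}. Our phases are a form of the state sum of Murakami, Ohtsuki and Yamada \cite{moy}, written with the ladders of Cautis, Kamnitzer and Morrison \cite{ckm}. We evaluate them in the $q$--oscillator representation \cite{hayashi}. We prove everything that we need from these sources.

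\subsection*{Ladders}
Fix $N\ge1$. Let $q=e^{\pi i/(N+1)}$ and $[j]=(q^j-q^{-j})/(q-q^{-1})$, with the usual factorials $[j]!$ and binomials $\qb ar$. Then $[j]>0$ for $1\le j\le N$, and
\begin{equation}\label{eq:level}
[0]=[N+1]=0,\qquad \qb Nr=1\quad(0\le r\le N),
\end{equation}
because $[N+1-j]=[j]$.

A \emph{configuration} is a list $(A_1,\dots,A_n)$ of subsets of the set of \emph{colors} $\{1,\dots,N\}$. Its \emph{size} is $a=(|A_1|,\dots,|A_n|)$. Fix a \emph{ground configuration} consisting of some full sets followed by empty sets.

A \emph{move} is specified by adjacent positions $i,j$ and an integer $r\ge0$. It is carried out by choosing $r$ colors in $A_i\setminus A_j$ and transferring them from $A_i$ to $A_j$. A \emph{ladder} is a sequence of moves whose successive sizes stay in $\{0,\dots,N\}^n$, beginning and ending at the ground size. A move applied at size $a$ has \emph{weight}
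$$\left(\qb{a_i}{r}\qb{a_j+r}{r}\right)^{1/2}.$$

\begin{lemma}\label{lem:ladder}
The number of ways to carry out a ladder, starting from the ground configuration, is at least the product of the weights of its moves.
\end{lemma}
\begin{proof}
We construct two vector spaces graded by size, each with operators $E_i,F_i$ for $1\le i<n$. The operator $E_i$ shifts one unit of size from position $i+1$ to $i$, and $F_i$ shifts it back. On vectors of size $a$ they will satisfy
\begin{equation}\label{eq:comm}
E_iF_j-F_jE_i=\delta_{ij}\,[a_i-a_{i+1}].
\end{equation}
Each space will have a ground vector $v$ killed by every $E_i$.

These properties determine $Wv$ for any word $W$ in the operators that preserves size. Indeed, if $W$ is nonempty then it contains some $E_i$. Commute the rightmost one to the right until it kills $v$. By \eqref{eq:comm}, what remains is a combination of shorter words, with coefficients that depend only on sizes. By induction, $Wv$ is the same multiple of $v$ in both spaces. We take for $W$ the product of the operators $E_i^r/[r]!$ and $F_i^r/[r]!$ corresponding to the moves of the ladder.

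The first space has the configurations as a basis. For a color $s$, let $e_i^s$ transfer $s$ from $A_{i+1}$ to $A_i$, and let $f_i^s$ transfer it from $A_i$ to $A_{i+1}$. Each gives $0$ when the transfer is impossible. Let $k_i^s$ multiply by $q$ if $s\in A_i\setminus A_{i+1}$, by $q^{-1}$ if $s\in A_{i+1}\setminus A_i$, and by $1$ otherwise. Operators of different colors commute. For a single color,
$$e_if_j-f_je_i=\delta_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},\qquad k_je_i=q^{c_{ij}}e_ik_j,\qquad k_jf_i=q^{-c_{ij}}f_ik_j,$$
where $c_{ij}=2,-1,0$ according as $|i-j|$ is $0$, $1$ or larger. Set
$$E_i=\sum_s e_i^s\prod_{u>s}k_i^u,\qquad F_i=\sum_t f_i^t\prod_{u<t}(k_i^u)^{-1}.$$
The term $s$ of $E_i$ commutes with the term $t$ of $F_j$ when $s\ne t$. For $s>t$ they involve different colors, and for $s<t$ the factors $q^{\pm c_{ij}}$ from the colors $s$ and $t$ cancel. The commutators with $s=t$ telescope to give \eqref{eq:comm}.

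The terms $X_s$ of $E_i$ satisfy $X_s^2=0$ and $X_sX_t=q^2X_tX_s$ for $s<t$. Hence
$$E_i^r=q^{-r(r-1)/2}\,[r]!\sum_{s_1<\dots<s_r}X_{s_1}\cdots X_{s_r},$$
and similarly for $F_i^r$ with $q$ inverted. So in this space, the coefficient of $v$ in $Wv$ is a sum of complex numbers of modulus $1$, one for each way to carry out the ladder.

The second space has one basis vector $v_a$ for each $a\in\{0,\dots,N\}^n$. Writing $a^\pm$ for the shifted sizes, set
$$E_iv_a=\sqrt{[a_i+1][a_{i+1}]}\;v_{a^+},\qquad F_iv_a=\sqrt{[a_i][a_{i+1}+1]}\;v_{a^-}.$$
By \eqref{eq:level}, the coefficient vanishes whenever the shifted size is out of range. In particular every $E_i$ kills the ground vector. For $i\ne j$, both products in \eqref{eq:comm} have the same coefficient. For $i=j$, it is the identity $[x][y+1]-[x+1][y]=[x-y]$. In this space, the coefficient of $v$ in $Wv$ is exactly the product of the weights. The triangle inequality completes the proof.
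\end{proof}

\subsection*{Planar graphs}
An \emph{$N$--multiweb} on a bipartite graph $G=(V,E)$ assigns integers $m_e\ge0$ to the edges, with sum $N$ at each vertex. A \emph{coloring} assigns to each edge a set of $m_e$ colors, so that the sets at each vertex partition $\{1,\dots,N\}$. Let $\col(m)$ be the number of colorings. Each color forms a dimer covering, so
\begin{equation}\label{eq:power}
Z(G,\nu)^N=\sum_m\col(m)\prod_e\nu_e^{m_e}.
\end{equation}

\begin{prop}\label{prop:col}
If $G$ is planar, then every $N$--multiweb satisfies
$$\col(m)\ \ge\ \omega(m):=\prod_{x\in V}\left(\frac{[N]!}{\prod_{e\ni x}[m_e]!}\right)^{1/2}=\frac{([N]!)^{|V|/2}}{\prod_e[m_e]!}.$$
\end{prop}
\begin{proof}
Replacing an edge by a path with multiplicities $m_e,\,N-m_e,\,m_e$ does not change $\col(m)$. By \eqref{eq:level}, it does not change $\omega(m)$ either. Draw $G$ so that edges leave black vertices upward and white vertices downward. Put a new white vertex at each local maximum of an edge, and a new black vertex at each local minimum. All edges are now monotone, and we may assume that the vertices have distinct heights.

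We build a ladder by sweeping a horizontal line upward. At a generic height, the configuration consists of a supply of full sets, then the color sets of the edges that meet the line in order, and then a supply of empty sets. Both supplies are chosen large enough.

A full set is exchanged with a neighbor of size $a$ by the move with $r=N-a$. An empty set is exchanged with that neighbor by the move with $r=a$. Each exchange can be carried out in exactly one way, and has weight $1$ by \eqref{eq:level}.

To pass a black vertex with edge multiplicities $m_1,\dots,m_d$, use exchanges to bring one full set and $d-1$ empty sets to its position. Then split the full set into sets of sizes $m_1,\dots,m_d$ by $d-1$ moves. The weights of these moves multiply to $([N]!/\prod_j[m_j]!)^{1/2}$.

To pass a white vertex, do the reverse. The merging moves can be carried out, in one way, exactly when the $d$ sets are disjoint. Their weights have the same product.

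The ways to carry out this ladder are therefore the colorings of $m$, and its total weight is $\omega(m)$. Now apply Lemma~\ref{lem:ladder}.
\end{proof}

Put $\{j\}=2\sin(\pi j/(N+1))$ and $\{j\}!=\{1\}\cdots\{j\}$, so that $\{N\}!=N+1$. Since $\sum_em_e=N|V|/2$, we can rewrite the bound as
\begin{equation}\label{eq:omega}
\omega(m)=(N+1)^{|V|/2}\Big/\prod_e\{m_e\}!\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dimer}]
Fractional matchings form a rational polytope, so by continuity we may assume that $\mu$ is rational. Let $N\to\infty$ through multiples of a common denominator, and put $m=N\mu$. By \eqref{eq:power} and Proposition~\ref{prop:col},
$$\log Z(G,\nu)\ge\frac1N\log\omega(m)+\sum_e\mu_e\log\nu_e.$$
The Riemann sum $\frac1N\log\{N\mu_e\}!$ tends to $-\ell(\mu_e)$. So $\frac1N\log\omega(m)\to S(\mu)$ by \eqref{eq:omega}.
\end{proof}

\subsection*{Finite links}
Let $\langle K\rangle_N$ be the Kashaev invariant. The Volume Conjecture \cite{kashaev} predicts that $\frac{2\pi}N\log|\langle K\rangle_N|\to\vol(K)$ for hyperbolic $K$.

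\begin{corollary}\label{cor:finite}
Let $K$ be a connected alternating diagram. Then $\log\det(K)\ge S(\mu)$ for every fractional matching $\mu$ on $G_K^b$, and
$$|\langle K\rangle_N|\le\det(K)^{N-1}\qquad\text{for all }N\ge2.$$
In particular, if $K$ is hyperbolic and satisfies the Volume Conjecture, then $\vol(K)\le2\pi\log\det(K)$.
\end{corollary}
\begin{proof}
The first claim follows from \eqref{eq:temp} and Theorem~\ref{thm:dimer}.

For the second, we recall Kashaev's state sum \cite{yokota,ohtsuki}. Cut $K$ open along an edge, and draw it so that both strands point downward at each crossing. A state labels the arcs between crossings and extrema by residues modulo $N$, with $0$ on the two ends. Suppose that a crossing has labels $i,j$ at the top and $k,l$ at the bottom, from left to right. Its top, right, bottom and left corners receive the residues $m_e\in\{0,\dots,N-1\}$ of
$$i-j,\qquad j-l,\qquad l-k-1,\qquad k-i.$$
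The weight of the crossing is zero unless these sum to $N-1$. In that case its modulus is $N/\prod_e\prod_{r=1}^{m_e}2\sin(\pi r/N)$.

Extrema have weights of modulus $1$, and impose a condition on the right label minus the left label. For one horizontal direction of travel, this difference is $1$ at maxima and $-1$ at minima. For the other direction it is $0$. The invariant is the sum over states of the product of all weights.

We claim that in a nonzero state, $m$ is an $(N-1)$--multiweb on $G_K^b$, with the two unbounded faces deleted. This is \cite[Lemma~2]{yokota}, stated there for closed braids, and the general case is checked as follows. Shift the labels of all upward arcs by $\frac12$ or $-\frac12$, so that the difference above becomes $\frac12$ at every maximum and $-\frac12$ at every minimum.

Along a bounded face, the link orientation reverses precisely at top and bottom corners, so there are equally many of each, say $t$. Among extrema with the face below them, maxima outnumber minima by $1-t$. Among those with the face above them, minima outnumber maxima by $1-t$. The label differences telescope around the face, so its corners sum to
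$$-t-\tfrac12(1-t)-\tfrac12(1-t)=-1\pmod N.$$
Each of the $c(K)$ bounded faces thus has sum at least $N-1$. All corners together sum to $(N-1)c(K)$, which proves the claim.

A state is determined by $m$. By \eqref{eq:omega}, with $N-1$ colors, its weight has modulus $\omega(m)$. Therefore
$$|\langle K\rangle_N|\le\sum_m\omega(m)\le\sum_m\col(m)=Z(G_K^b)^{N-1}=\det(K)^{N-1}.\qedhere$$
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Square weave and triaxial link}\label{sec:two}
Give each corner of a face $f$ the weight $1/|f|$, where $|f|$ is the number of sides. For the square weave with $c(L)=2$, this is a fractional matching with $2\pi S(\mu)=2\voct$. For the triaxial link with $c(L)=3$, it is one with $2\pi S(\mu)=10\vtet$. Here $\voct$ and $\vtet$ are the volumes of the regular ideal octahedron and tetrahedron. In both cases this number equals $2\pi\,\m(p)$ \cite[Theorems~12 and~13]{ckl}, so Theorem~\ref{thm:main}($ii$) is sharp.

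\subsection{The $3^3.4^2$ lattice}
Let $G_\L$ be the tiling by alternating rows of squares and triangles. This is the counterexample to the bipyramid bound in \cite{ck:bounds}, where it is computed that
$$\vol(L)\approx17.557,\qquad 2\pi\,\m(p)\approx17.680,\qquad\volbp(L)\approx17.697.$$
The weights $1/|f|$ do not form a fractional matching here, but the following weights do. The rows correspond to the three types of edges of $G_\L$.
\begin{center}
\begin{tabular}{l|c|c}
edge between & shaded corners & unshaded corners\\ \hline
square, square & $0.23,\ 0.23$ & $0.27,\ 0.27$\\
square, triangle & $0.205,\ 0.205$ & $0.23,\ 0.36$\\
triangle, triangle & $0.18,\ 0.18$ & $0.32,\ 0.32$
\end{tabular}
\end{center}
They give $2\pi S(\mu)\approx17.62$, which lies between $\vol(L)$ and $2\pi\,\m(p)$.

\subsection{The order of the error}\label{sec:sharp}
For any $\L$, the error $\log\det(K)-c(K)\m(p)/c(L)$ is additive under connected sums of alternating diagrams. Since $3^4\ne5^3$, it is nonzero for the trefoil or for the figure-eight knot. Call that knot $J$.

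Close up an $n\times n$ block of $\L$ with $O(n)$ crossings. Then add $b_n$ summands $J$, or its mirror image, outside the block, where $b_n/n\to\infty$ and $b_n/n^2\to0$. The resulting links F{\o}lner converge almost everywhere to $\L$ and have defect $O(b_n)$. By Theorem~\ref{thm:main}($i$), the block contributes only $O(n)$ to the error, so the error has order $b_n$. Thus $\df(K)$ cannot be replaced by $o(\df(K))$ in that estimate.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Implied constants depend only on $\L$ unless indicated. For a finite graph $X$, possibly disconnected, let $\tau(X)$ be the number of maximal forests.

Fix a set $V_0$ of representatives for the vertices of $G_\L$ modulo $\Lambda=\Z^2$. For finite $A\subset\Z^2$, let $X_A$ be the subgraph of $G_\L$ induced on $V_0+A$, and put $\tau(A)=\tau(X_A)$. Let $\partial A$ be the set of nearest-neighbor pairs in $\Z^2$ with exactly one point in $A$. Let $\square_n=\{1,\dots,n\}^2$.

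\subsection*{Spanning trees and boundaries}
Let $X$ be a finite subgraph of a plane graph $G$. The \emph{rim} of $X$ consists of the edges of $X$ that share a face of $G$ with an edge outside $X$.

\begin{lemma}\label{lem:rim}
Let $G$ be a finite plane graph or $G_\L$, and let $X\subset G$ have $\rho$ rim edges. As $F$ ranges over the forests of $G$ that connect the endpoints of every edge of $X$, the edge set $F\cap X$ takes at most $2^\rho\tau(X)$ values.
\end{lemma}
\begin{proof}
We claim that $F\cap X$ and the rim together connect each component of $X$. If not, there is a vertex set $U$ for which the set $\delta$ of edges of $X$ leaving $U$ is nonempty and avoids both $F$ and the rim.

A face of $G$ containing an edge of $\delta$ has its whole boundary in $X$. Its boundary therefore traverses $\delta$ an even number of times. Every cycle of $G$ is a sum of face boundaries modulo $2$, so every cycle meets $\delta$ evenly. But an edge of $\delta$ and the path in $F$ joining its endpoints form a cycle that meets $\delta$ once. This proves the claim.

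Consequently $F\cap X$ is obtained from a maximal forest of $X$ by deleting some rim edges.
\end{proof}

If $A$ and $A'$ are disjoint, then any two maximal forests of $X_A$ and $X_{A'}$ extend to one of $X_{A\cup A'}$, from which they can be recovered. So $\tau(A\cup A')\ge\tau(A)\tau(A')$, and it follows that
\begin{equation}\label{eq:h}
h:=\lim_{n\to\infty}\frac{\log\tau(\square_n)}{n^2}=\sup_n\frac{\log\tau(\square_n)}{n^2}<\infty.
\end{equation}

\begin{prop}\label{prop:lattice}
For every finite $A\subset\Z^2$, we have $\log\tau(A)=h|A|+O(|\partial A|)$.
\end{prop}
\begin{proof}
We begin with the lower bound. Choose one endpoint of each edge of $G_\L$, invariantly under $\Lambda$. Let $E_A$ be the set of edges whose chosen endpoint lies in $V_0+A$. It consists of the edges of $X_A$ and $O(|\partial A|)$ others. The rim of $X_A$ also has $O(|\partial A|)$ edges.

Let $F$ be a uniformly random maximal forest of $X_{\square_n}$. Whenever $A+\lambda\subset\square_n$, Lemma~\ref{lem:rim} shows that $F\cap E_{A+\lambda}$ has entropy at most $\log\tau(A)+O(|\partial A|)$. There are at most $n^2$ such $\lambda$. With $O_A(n)$ exceptions, each edge of $X_{\square_n}$ lies in exactly $|A|$ of the corresponding sets $E_{A+\lambda}$.

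Shearer's inequality \cite{cgfs} says that if each coordinate of a random vector lies in at least $k$ sets of a family, then $k$ times its entropy is at most the sum of the entropies of its restrictions to those sets. Applying it to the nonexceptional edges gives
$$|A|\big(\log\tau(\square_n)-O_A(n)\big)\le n^2\big(\log\tau(A)+O(|\partial A|)\big).$$
Dividing by $n^2$ and letting $n\to\infty$, we obtain $\log\tau(A)\ge h|A|-O(|\partial A|)$.

For the upper bound, fix $R\ge1$ such that an edge joins $V_0+\lambda$ to $V_0+\lambda'$ only if $\|\lambda-\lambda'\|_\infty\le R$. Split $A$ into clusters by joining points at distance at most $R$. The quantities $\log\tau(A)$, $|A|$ and $|\partial A|$ are additive over clusters, so we may assume there is only one.

Each row or column that meets $A$ contributes to $\partial A$. So after a translation, $A\subset\square_n$ with $n\le R|\partial A|$. Then $|\partial(\square_n\setminus A)|=O(|\partial A|)$. By \eqref{eq:h} and the lower bound for $\square_n\setminus A$,
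$$\log\tau(A)\le\log\tau(\square_n)-\log\tau(\square_n\setminus A)\le h|A|+O(|\partial A|).\qedhere$$
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}($i$)}]
Take a chart $\varphi$ with $b=\df(K)$ irregular crossings, and let $W$ be the image of the regular ones. An edge of $G(\L)$ leaving $W$ is the image of an edge at an irregular crossing, so there are at most $4b$ such edges.

Suppose all crossings of a face of $\L$ lie in $W$. Its boundary can then be pulled back one edge at a time, and the result closes up because $\varphi$ is injective. So it corresponds to a face of $K$ of the same size, which we call \emph{good}.

Let $E_0$ be a set of representatives for the crossings of $\L$. Fix a finite connected subgraph $\Omega\subset G(\L)$ that contains $E_0$, its four nearest translates, and the boundary of every face that shares a crossing with a face in $V_0$. Set
$$A=\{\lambda\in\Z^2:\ \text{all crossings of }\Omega+\lambda\text{ lie in }W\}.$$
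If $\lambda\notin A$ and $E_0+\lambda$ meets $W$, then $\Omega+\lambda$ contains an edge leaving $W$. There are only $O(b)$ such $\lambda$, and they include all neighbors of $A$ outside $A$. Hence
$$|\partial A|=O(b),\qquad c(L)|A|=c(K)+O(b).$$

By the choice of $\Omega$, the graph $X_A$ pulls back to an isomorphic subgraph $X\subset G_K$. It has $c(L)|A|-O(|\partial A|)$ edges, so only $O(b)$ edges of $G_K$ lie outside it. Every face of $G_K$ containing an edge of $X$ is good, and thus has bounded size. So the rim of $X$ has $O(b)$ edges.

Each maximal forest of $X$ extends to a spanning tree of $G_K$. Together with Lemma~\ref{lem:rim}, this gives
$$\tau(A)\le\tau(G_K)\le2^{O(b)}\tau(A).$$
By \eqref{eq:temp} and Proposition~\ref{prop:lattice},
$$\log\det(K)=\frac{h\,c(K)}{c(L)}+O(b).$$
Finally, apply this to any one sequence $K_n\toF\L$. By \eqref{eq:folner} and Theorem~\ref{thm:ck}, we get $h=\m(p)$.
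\end{proof}

\subsection*{From the plane to the torus}
Draw $G_\L^b$ periodically with piecewise linear edges. Let $Q_n$ be a parallelogram of $n\times n$ fundamental domains, in general position. Keep the vertices and edges that lie in $Q_n$. From every other edge, keep the segment from each endpoint in $Q_n$ to its first exit, and call this segment a \emph{leg}. There are $O(n)$ legs.

Double this figure across $\partial Q_n$, exchanging black and white in the second copy. Each leg and its mirror image form an edge. The result is a bipartite graph $D_n$ on the sphere.

\begin{lemma}\label{lem:double}
$\log Z(D_n)\le2n^2\,\m(p)+O(n\log n)$.
\end{lemma}
\begin{proof}
Let $Y_n$ be the number of sets $M$ of edges and legs that cover each vertex in $Q_n$ exactly once. Then $Z(D_n)\le Y_n^2$.

Call a black vertex \emph{deep} if all paths of length two in $G_\L^b$ starting from it lie in $Q_n$. All but $O(n)$ black vertices in $Q_n$ are deep. If $M$ matches a deep face to a crossing, draw an arrow from that face through the crossing to the opposite face.

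As in Temperley's bijection \cite{kpw}, the arrows form no cycle. By Euler's formula, a cycle would enclose an odd number of vertices of $G_\L^b$, and $M$ would have to match them among themselves. So the arrows from deep shaded faces form a forest $\Phi\subset G_\L$.

Record the unoriented forest $\Phi$, the legs in $M$, and the edges of $M$ at black vertices that are not deep. This record determines $M$. Indeed, two sets with the same record differ by alternating cycles whose black vertices are deep. A crossing on such a cycle is matched to a shaded face in both sets if it lies in $\Phi$, and to an unshaded face in both otherwise. So the faces on the cycle all have the same shade, and it is a cycle of arrows, which is impossible.

The forest $\Phi$ lies in a fixed translate of $X_{\square_{n+O(1)}}$, and it has one edge for each deep shaded face. It is therefore obtained from a maximal forest of that graph by deleting $O(n)$ edges. By \eqref{eq:h}, there are at most $\exp(hn^2+O(n\log n))$ choices for $\Phi$. The rest of the record has $2^{O(n)}$ values, and $h=\m(p)$.
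\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}($ii$)}]
Lift $\mu$ to $G_\L^b$ and double it. This gives a fractional matching $\mu_n$ on $D_n$ with $S(\mu_n)=2n^2S(\mu)+O(n)$. By Theorem~\ref{thm:dimer} and Lemma~\ref{lem:double},
$$2n^2S(\mu)+O(n)\le\log Z(D_n)\le2n^2\,\m(p)+O(n\log n).$$
Divide by $2n^2$ and let $n\to\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}($iii$)}]
Give each corner of a face $f$ the weight $1/|f|$. In a tiling by regular polygons, $\sum1/|f|$ equals $1$ at a $4$--valent vertex and $\frac12$ at a $3$--valent vertex. In the second case, the collapsed bigon supplies the other $\frac12$. So these weights form a fractional matching $\mu$, and part ($ii$) gives
$$\vol(L)=\volbp(L)=2\pi S(\mu)\le2\pi\,\m(p).$$

For an edge of $G(L)$ between faces $f$ and $g$, put
$$\alpha=1/|f|,\qquad\beta=1/|g|,\qquad\varepsilon=2\alpha+2\beta-1.$$
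There are $2c(L)$ edges and $c(L)$ faces, so the numbers $\varepsilon$ sum to zero. If they all vanish, then every pair $\{|f|,|g|\}$ is $\{4,4\}$ or $\{3,6\}$. By connectedness, $G_\L$ is then the square, triangular or hexagonal lattice. So $\L$ is the square weave or the triaxial link, and equality holds by Section~\ref{sec:two}.

Otherwise, some edge has $\varepsilon>0$. It corresponds to a quadrilateral face $f,x,g,x'$ of $G_\L^b$, where $x,x'$ are crossings. The values of $\mu$ on its sides are $\alpha,\alpha$ at $f$ and $\beta,\beta$ at $g$. For some $\kappa>0$ and all large $n$, the graph $D_n$ contains at least $\kappa n^2$ vertex-disjoint translates of this face.

Apply urban renewal \cite{propp} to each translate. That is, delete its four sides, insert a smaller $4$--cycle with edge weights $\nu_e=\frac12$, and join the new vertices to the old ones by four edges of weight $1$. Each such move halves the partition function and leaves the graph planar and bipartite.

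Give the joining edges at $f,g,x,x'$ the values $2\alpha,\,2\beta,\,\alpha+\beta,\,\alpha+\beta$. Give the two sides of the new cycle at the copy of $f$ the value $\frac12-\alpha$, and the other two sides the value $\frac12-\beta$. This is again a fractional matching. By \eqref{eq:lob}, each move changes $S$ by
$$\ell(2\alpha)+\ell(2\beta)+2\ell(\alpha+\beta)+2\ell(\tfrac12-\alpha)+2\ell(\tfrac12-\beta)-2\ell(\alpha)-2\ell(\beta)=2\ell\big(\tfrac{1+\varepsilon}2\big).$$
It changes $\sum_e\mu_e\log\nu_e$ by $-(1-\varepsilon)\log2$.

Now apply Theorem~\ref{thm:dimer} to the new graph. Each move improves the lower bound for $\log Z(D_n)$ by
$$\eta=\log2-(1-\varepsilon)\log2+2\ell\big(\tfrac{1+\varepsilon}2\big)=-\int_0^\varepsilon\log\cos\frac{\pi s}2\,ds>0.$$
Thus $\log Z(D_n)\ge2n^2S(\mu)+\kappa\eta n^2+O(n)$. By Lemma~\ref{lem:double}, $\m(p)\ge S(\mu)+\kappa\eta/2$, so the inequality is strict.
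\end{proof}

\end{document}
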